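# Discrete Choice with Multidimensional Preferences and Limited Consideration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A researcher observes one choice per decision maker and does not know which alternatives were considered. This paper lets preferences have any finite dimension $m$ and lets consideration sets depend on them arbitrarily. Utility is a known analytic function, and at one value of the regressors nobody is indifferent. Under a rank condition, market shares then identify how the demand of every preference type responds to the regressors. This yields the sharp identified set and conditions for point identification of the preference distribution. The rank condition holds generically with $m+1$ regressors, whatever the number of alternatives, while identification can fail with $m$. It is verified for deductible choice with heterogeneous risk aversion and probability weighting.

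## 1 Introduction

A decision maker (DM) may pass over an alternative because she dislikes it or because she never considered it. Barseghyan, Molinari, and Thirkettle (2021), henceforth BMT, show that one cross section of choices can separate these explanations when preferences are indexed by a scalar and satisfy single crossing. With one regressor common to all alternatives, they require consideration to be independent of preferences or to depend on them in special ways. To allow arbitrary dependence, they need essentially one regressor per alternative.

These restrictions bind in the markets that motivate the model. Demand for insurance reflects utility curvature, probability distortions, and private information about risk (Cohen and Einav, 2007; Barseghyan et al., 2013). The same traits plausibly determine which contracts a household looks at. And the prices of all contracts are generated from a few rating factors. This paper establishes identification with multidimensional preferences, arbitrary dependence of consideration on preferences, and few regressors, all at once.

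The first contribution is a disaggregation theorem (Theorem 1). Although types are unobserved, market shares identify how the demand of each set of types changes with the regressors. Apart from the market shares at one point, they identify nothing else. The distribution of types may be continuous, discrete, or singular, and multi-way ties are allowed. No variable that shifts consideration is needed. The theorem rests on a rank condition that involves only the known utility function.

The second contribution is an order condition (Theorem 2). With $m$ preference parameters and at least $m+1$ regressors, the rank condition holds for almost every polynomial perturbation of any analytic utility function. The number of regressors required does not depend on the number of alternatives. With $m$ regressors, identification fails on an open set of linear random coefficient models (Proposition 1).

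The third contribution concerns consideration that responds to the regressors (Theorem 3). With alternative-specific regressors, choice probabilities may depend in an unknown, type-specific way on the whole vector of utilities. The preference distribution is still identified if marginal rates of substitution reveal the type and each alternative can be priced out of the market.

Finally, I verify the rank condition for deductible choice (Theorem 4). If the cheapest contract is always considered, and never alone, four regressors identify the joint distribution of risk aversion and both parameters of Prelec's weighting function. Only the price level must vary widely.

Section 2 describes preferences, Section 3 studies identification, and Section 4 treats deductible choice. Section 5 discusses earlier work and the limits of the results. Proofs are in the appendices.

## 2 Preferences

### 2.1 An Example

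A household chooses among contracts $j=1,\dots,D$ with premiums $p_j$ and deductibles $d_1>\dots>d_D\ge 0$. It has constant absolute risk aversion $\nu>0$ and puts decision weight $\Omega\in(0,1)$ on a claim. Its certainty equivalent for contract $j$ is
$$
U_j=-p_j-\frac1\nu\log\left(1-\Omega+\Omega e^{\nu d_j}\right).\tag{1}
$$
In BMT, $\Omega$ is the observed claim probability $\mu$, so $\nu$ orders all households. If $\Omega$ is also heterogeneous, no such order exists. A whole curve or surface of types is then indifferent between two contracts, and it can cross the corresponding set for another pair.

### 2.2 Multidimensional Preferences

The choice set is $\mathcal D=\{1,\dots,D\}$. A DM has an unobserved type $\theta\in\Theta\subset\mathbb R^m$, $m\geq1$, with distribution $F$. She faces observed regressors $x\in\mathbb R^n$ and obtains utility $U_j(\theta,x)$ from alternative $j$.

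**Assumption T0.** $x$ has a density that is positive on a connected open set $X$ and zero elsewhere.

**Assumption T1.** $\Theta$ is a finite union of compact boxes.

**Assumption T2.** Each $U_j$ is known and real analytic on a neighborhood of $\Theta\times X$.

Any Borel distribution $F$ on $\Theta$ is allowed. Disjoint boxes may carry different functional forms, so the population may mix several theories of choice.

## 3 Identification

Each DM has an unobserved nonempty consideration set $K\subset\mathcal D$ and chooses its best element, denoted $d$. Let $\pi$ be the joint distribution of $(\theta,K)$.

**Assumption I0.** $(\theta,K)$ is independent of $x$.

**Assumption I1.** There is an $x^0\in X$ at which no type in $\Theta$ is indifferent between two alternatives.

Assumption I0 leaves the dependence between $\theta$ and $K$ unrestricted. Both may also depend on other covariates, on which the analysis conditions. In the example, Assumption I1 holds if prices can be high enough that every type ranks the contracts by premium.

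For each $\theta$, utility differences are analytic in $x$ and nonzero at $x^0$. Ties therefore have probability zero at almost every $x$. For a Borel set $E\subset\Theta$, define
$$
q_j(E,x)=\pi\{(\theta,K):\theta\in E,\ j\text{ is the unique best element of }K\text{ at }x\}.
$$
The data give $q_j(\Theta,x)=\Pr(d=j\mid x)$ for almost every $x$. Two distributions are *observationally equivalent* if they give the same such functions.

### 3.1 The Role of the Regressors

Let $x$ be scalar. In one population, half of the DMs consider $\{1,2\}$ and switch from 1 to 2 at $x=0$. The other half consider $\{2,3\}$ and switch from 2 to 3 at the same point. In a second population, half consider $\{1,3\}$ and switch from 1 to 3 at $x=0$, and half consider only $\{2\}$. The switchers have different types, but market shares coincide.

With several regressors, a DM switches along a surface in $X$, and the normal to that surface carries information about her type. Heuristically, the types indifferent at $x$ generate an $(m-1)$-dimensional set of normal directions, out of an $(n-1)$-dimensional set. If $n\le m$, the sets belonging to different pairs of alternatives can overlap on an open set. If $n\geq m+1$, they are thin.

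To make this precise, fix $j$ and write
$$
w_k=U_j-U_k,\qquad T(\theta,x)=\{k\ne j: w_k(\theta,x)=0\}.
$$

**Definition 1 (Marginal Types).** Given $x\in X$ and $\eta\in\mathbb R^n\setminus\{0\}$, type $\theta$ is *marginal* if $\sum_{k\in T(\theta,x)}t_k\nabla_xw_k(\theta,x)\in\mathbb R\eta$ for some real numbers $t_k$, not all zero.

**Definition 2 (Revealing Directions).** The pair $(x,\eta)$ is *revealing for $j$* if no type is marginal, or if the following hold.

1. Exactly one type $\theta$ is marginal.
2. The vectors $\nabla_xw_k(\theta,x)$, $k\in T=T(\theta,x)$, are linearly independent. Write $\eta=\sum_{k\in T}t_k\nabla_xw_k(\theta,x)$.
3. At $(\theta,x)$, the only $v\in\mathbb R^m$ satisfying
$$
t_k\nabla_\theta w_k\cdot v=0\ \ (k\in T),\qquad \sum_{k\in T}t_k\nabla^2_{x\theta}w_k\,v\in\operatorname{span}\{\nabla_xw_k:k\in T\}
$$
is $v=0$.

Condition 3 is the first-order version of Condition 1. The thin sets described above can still intersect, so it would be restrictive to require every direction to be revealing. The following weaker rank condition is enough.

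**Assumption I2.** For each $j$, every nonempty analytic hypersurface in $X$, however small, contains a point at which its normal is revealing for $j$.

### 3.2 Common Excluded Regressors

**Theorem 1.** *Suppose Assumptions T0–T2 and I0–I2 hold. Then $\pi$ and $\pi'$ are observationally equivalent if and only if, for every $j$, $q_j(\Theta,x^0)=q_j'(\Theta,x^0)$ and*
$$
q_j(E,x)-q_j(E,x^0)=q_j'(E,x)-q_j'(E,x^0)\tag{2}
$$
*for almost every $x\in X$ and every Borel set $E\subset\Theta$.*

Thus the researcher learns the same demand responses that she would learn by observing each DM's type.

The proof considers the set of regressor values at which two observationally equivalent populations differ at the type level. This set misses $x^0$, so if it is nonempty it has a boundary. An exponential estimate shows that no outward normal to the boundary is revealing. The boundary may be very irregular, but its existence forces the existence of an analytic hypersurface with no revealing normal. That contradicts Assumption I2.

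Recovering $F$ requires some restriction on consideration, since a DM who considers one alternative reveals nothing about her type.

**Corollary 1.** *Suppose the assumptions of Theorem 1 hold.*

*(a) Let $K$ be known to lie in a family $\mathcal K$. Suppose that for every $\theta$ and $j$ there is an $x\in X$ at which each $K\in\mathcal K$ containing $j$ also contains an alternative that $\theta$ strictly prefers to $j$. Then $F$ is identified, and so is $q_j(\cdot,x)$ for every $j$ and almost every $x$.*

*(b) Suppose every type has every strict ranking of $\mathcal D$ at some $x\in X$. Then $\pi(\cdot\times\{K\})$ is identified whenever $|K|\ge2$. If singletons are ruled out, $\pi$ is identified.*

Part (a) applies if consideration sets have at least $\kappa$ elements and each type sometimes ranks each alternative among her $\kappa-1$ worst. It also applies if a default is always considered, never alone, and each type sometimes ranks it first and sometimes last.

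### 3.3 The Number of Regressors

**Theorem 2.** *Let $n\ge m+1$. There is an integer $N_0$, depending only on $(m,n,D)$, with the following property. For any $U$ satisfying Assumptions T0–T2, Assumption I2 holds for the utilities $U_j+R_j$ for Lebesgue almost every tuple $(R_1,\dots,R_D)$ of polynomials in $(\theta,x)$ of degree at most $N_0$.*

Small perturbations preserve Assumption I1. Hence Theorem 1 applies to almost every small perturbation of any analytic model that satisfies I0 and I1 and has $m+1$ regressors.

**Proposition 1.** *Let $1\le n\le m$ and $D\ge3$. Let $\Theta$ have nonempty interior and let $X$ be bounded. Consider the models $U_j=(1,\theta^\top)A_j(1,x^\top)^\top$. There is a nonempty open set of matrices $(A_1,\dots,A_D)$ for which Assumption I1 holds and two observationally equivalent distributions satisfying I0 violate (2). If $m=n=1$, the failure survives all small polynomial perturbations of any fixed degree.*

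In particular, Theorem 2 is false with $n\geq m$ in place of $n\ge m+1$.

### 3.4 Alternative-specific Excluded Regressors

Now let $x=(x_1,\dots,x_D)$, where $x_k=(p_k,z_k)$ and $p_k$ is scalar.

**Assumption AS.** $U_k$ depends only on $(\theta,x_k)$, and $\partial U_k/\partial p_k\neq0$. For every $k$ and $x$, the map
$$
\theta\mapsto M_k(\theta,x_k)=\frac{\nabla_{z_k}U_k}{\partial U_k/\partial p_k}
$$
is one-to-one on $\Theta$ and has an injective derivative.

This is the multidimensional Spence–Mirrlees, or twist, condition (Chiappori, McCann, and Nesheim, 2010). It holds for $U_k=\theta\cdot z_k-p_k$. It also holds for expected utility over finitely many prizes with a common best and worst prize. There $U_k=p_k+\theta\cdot z_k$, where $p_k$ is the probability of the best prize, $z_k$ lists the probabilities of the intermediate prizes, and $\theta$ is the entire normalized Bernoulli utility.

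**Theorem 3.** *Suppose Assumptions T0–T2 and AS hold.*

*(a) Under Assumptions I0 and I1, Theorem 1 and Corollary 1 hold without invoking I2.*

*(b) Suppose instead that $\theta$ is independent of $x$ and that, for unknown Borel functions $G_j$,*
$$
\Pr(d=j\mid\theta,x)=G_j\big(\theta,U_1(\theta,x),\dots,U_D(\theta,x)\big).
$$
*Suppose each alternative has zero share on some nonempty open subset of $X$. Then $F$ is identified, and so is $\Pr(d=j\mid\theta,x)$ for every $j$ and almost every $(\theta,x)$.*

Part (b) lets the regressors of every alternative affect the consideration of every other, provided they act through utilities. It covers satisficing and search directed by utilities. It also covers bounded additive errors whose distribution depends on the type. The researcher need not know which mechanism operates.

## 4 Application

Return to (1). Let premiums depend on two rating factors, $p_j=g_jp+\tilde g_j\tilde p$, and let $d_j=s\bar d_j$ for a scale $s>0$. The constants $g_j,\tilde g_j,\bar d_j$ are known. Write $\ell=\operatorname{logit}\Omega$. Each specification below has exactly $m+1$ regressors.

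| | Decision weight | Type $\theta$ | Regressors $x$ |
|---|---|---|---|
| S1 | Private perceived risk $\Omega$ | $(\nu,\ell)$ | $(p,\tilde p,s)$ |
| S2 | $\ell=\beta+\operatorname{logit}\mu$ (Gul, 1991) | $(\nu,\beta)$ | $(p,\tilde p,\mu)$ |
| S3 | $\Omega=\exp(-\beta(-\log\mu)^\alpha)$, $\alpha,\beta>0$ (Prelec, 1998) | $(\nu,\alpha,\beta)$ | $(p,\tilde p,\mu,s)$ |

**Assumption P.**

1. $D\ge3$, and no three of the points $(g_j,\tilde g_j)$ are collinear.
2. At every $x\in X$, the marginal price of coverage $(p_{j+1}-p_j)/(d_j-d_{j+1})$ is nondecreasing in $j$.
3. At some $x^0\in X$ all types rank $1\succ\dots\succ D$, and at some $x^1\in X$ all types have the reverse ranking.

Part 3 can be met by scaling both rating factors together. Their ratio, the claim probability, and the deductible scale may vary over arbitrarily short intervals.

For $j<k$, define
$$
\pi_{jk}(E)=\Pr\big(\theta\in E,\ K\cap\{j,j+1,\dots,k\}=\{j,k\}\big).
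$$

**Theorem 4.** *Suppose Assumptions T0, T1, I0, and P hold, and utility follows S1, S2, or S3.*

*(a) All the measures $\pi_{jk}$ are identified. Two distributions are observationally equivalent if and only if they have the same $\pi_{jk}$ and the same shares at $x^0$.*

*(b) If contract 1 is always considered and is never considered alone, $F$ is identified.*

*(c) Suppose that, given $\theta$, contracts are considered independently with unknown measurable probabilities $\varphi_j(\theta)\in(0,1]$, and $\varphi_1=1$. Then $F$ is identified, and so is each $\varphi_j$, $F$-almost everywhere.*

Part (c) is the alternative-specific random consideration model of Manski (1977) and Manzini and Mariotti (2014), with unrestricted dependence on preferences. The condition $\varphi_1=1$ matches BMT's baseline estimates for collision coverage. Even without (b) or (c), the identified objects determine demand under any counterfactual convex premium schedule that leaves consideration unchanged and at which ties have probability zero; see (B.1).

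## 5 Discussion

The closest work is BMT and its extension by Barseghyan and Molinari (2023). The latter allows a mixture of scalar preference families, with consideration independent of the scalar within each family. The results here allow any finite dimension and arbitrary dependence, at the cost of analytic utility and $m+1$ regressors. Barseghyan, Cohen, and Feng (2026) estimate a model with probability distortions in which consideration may depend on preferences, which illustrates the empirical interest in this combination.

Other routes to point identification use shifters of consideration (Goeree, 2008; Agarwal and Somaini, 2025), particular consideration mechanisms with alternative-specific variation (Abaluck and Adams-Prassl, 2021), or repeated choices (Aguiar and Kashaev, 2019). Barseghyan, Coughlin, Molinari, and Teitelbaum (2021) let choice sets depend freely on both preferences and regressors, and obtain partial identification. Some restriction on preferences is unavoidable, because sufficiently flexible preferences can mimic limited consideration (Allen, 2024; Bhattacharya and Martin, 2026). For random coefficients under full consideration, see Ichimura and Thompson (1998), Gautier and Kitamura (2013), and Fox and Gandhi (2016).

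Mathematically, Theorem 1 is a support theorem in the tradition of Strichartz (1982), Boman and Quinto (1987), and Mazzucchelli, Salo, and Tzou (2023). For a single pair of alternatives, Definition 2 is essentially the Bolker condition of that literature, and Theorem 3 is close to its results. Those papers integrate over one smooth family of submanifolds. Market shares add integrals over several families of regions with corners, and with $m+1$ regressors the Bolker condition need not hold everywhere. The repeated integration by parts in Lemma A.1 is a standard device of analytic microlocal analysis (Sjöstrand, 1982). Lemma A.2 builds on the involutivity of the normals to a closed set, an idea due to Bony (see Hörmander, 1983, Section 8.5).

Three limits should be noted. The paper proves identification and gives no rates of estimation. BMT's data have one rating factor per line of coverage, so Theorem 4 requires variation that those data lack. Finally, for $2\le n\le m$, Proposition 1 concerns linear models only; it leaves open whether typical nonlinear models are identified.

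## Appendix A: Proofs

Let $\lambda$ be a finite measure on $\Theta$, and let $h$ be a bounded Borel function on $\Theta\times X$ with
$$
\int h(\theta,x)\,\lambda(d\theta)=0\quad\text{for almost every }x.\tag{A.1}
$$
Let $S\subset\Theta\times X$ be the support of $|h|\,d\lambda\,dx$, and let $A$ be its projection on $X$. The set $A$ is closed in $X$ because $\Theta$ is compact. It meets every neighborhood of each of its points in a set of positive Lebesgue measure.

A vector $\eta\ne0$ is an *exterior normal* of $A$ at $x_0\in A$ if, for some $C>0$,
$$
\eta\cdot(x-x_0)\le C|x-x_0|^2\quad\text{for all }x\in A\text{ near }x_0 .
$$
A vector field $V=\sum_lV^l(\theta,x)\,\partial/\partial x_l$ is *admissible* at a point if, near that point, it is analytic and $h$ is constant along its integral curves.

**Lemma A.1.** *Let $\eta$ be an exterior normal of $A$ at $x_0$, and let $(\theta_0,x_0)\in S$.*

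*(a) Every $V$ admissible at $(\theta_0,x_0)$ satisfies $V(\theta_0,x_0)\cdot\eta=0$.*

*(b) Suppose $\theta_0$ is the only type with $(\theta_0,x_0)\in S$, and let $V_1,\dots,V_m$ be admissible there. Then $\theta\mapsto(V_i(\theta,x_0)\cdot\eta)_{i\le m}$ has a singular derivative at $\theta_0$.*

*Proof.* (a) The local flow of $V$ fixes $\theta$ and acts on $x$ by diffeomorphisms. It preserves $h$ and the null sets of $d\lambda\,dx$, so the integral curve $(\theta_0,x(s))$ through $(\theta_0,x_0)$ stays in $S$. Thus $\eta\cdot(x(s)-x_0)\le O(s^2)$ for small $s$ of both signs, which proves (a).

(b) Suppose the derivative is nonsingular.

*Step 1: Coordinates.* Put $\Phi(x)=\eta\cdot(x-x_0)-(C+1)|x-x_0|^2$, so that
$$
\Phi(x)\le-|x-x_0|^2\quad\text{on }A\text{ near }x_0.\tag{A.2}
$$
Let $u_i=V_i\Phi$. By (a), $u$ vanishes at $(\theta_0,x_0)$. By the inverse function theorem, $(u,x)$ are analytic coordinates near that point.

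Let $\mathbb D_s$ be the complex polydisc of radius $s$ about $(0,x_0)$ in these coordinates, with supremum norm $\|\cdot\|_s$. Fix $\varepsilon>0$ so that $\theta$, the coefficients of each $V_i$, and $\operatorname{div}_xV_i$ are bounded and holomorphic on $\mathbb D_{2\varepsilon}$, and the $V_i$ are admissible at its real points.

Since $S$ is closed, $\Theta$ is compact, and $\theta_0$ is unique, there is $\sigma\in(0,\varepsilon/2)$ such that the part of $S$ with $|x-x_0|\le2\sigma$ is a compact subset of $\mathbb D_\varepsilon$ on which (A.2) holds. Take a smooth $\chi(x)$ that equals one for $|x-x_0|\le\sigma$ and is supported in $|x-x_0|<2\sigma$. For $\phi$ bounded and holomorphic on $\mathbb D_\varepsilon$ and $\tau\ge1$, define
$$
L_\tau(\phi)=\int_S\phi\,\chi\,e^{\tau\Phi}h\,d\lambda\,dx .
$$
By (A.2), $|L_\tau(\phi)|\le C_0\|\phi\|_\varepsilon$. By (A.1), $L_\tau(\phi)=0$ if $\phi$ depends only on $x$.

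*Step 2: Exponential decay.* Setting the coordinates of $u$ to zero one at a time gives
$$
\phi(u,x)=\phi(0,x)+\sum_iu_i\phi_i(u,x),
$$
with $\|\phi_i\|_s\le2\|\phi\|_s/s$ by the Schwarz lemma.

For each $\theta$, $V_ih=0$ in the sense of distributions. Hence
$$
\int_S\operatorname{div}_x\!\big(\phi_i\chi e^{\tau\Phi}V_i\big)\,h\,d\lambda\,dx=0.
$$
To justify this, multiply the test function by a cutoff that is supported in the coordinate chart and equals one near the compact set of Step 1.

Expand the divergence and put $R\phi=-\sum_i(V_i\phi_i+\phi_i\operatorname{div}_xV_i)$. Differentiating the exponential produces $\tau u_i\phi_i$. Where $\nabla\chi\neq0$ on $S$, we have $\Phi\le-\sigma^2$. Therefore
$$
|L_\tau(\phi)|\le\tau^{-1}|L_\tau(R\phi)|+C_1e^{-\tau\sigma^2}\|\phi\|_\varepsilon.\tag{A.3}
$$

Cauchy's estimates give $\|R\phi\|_{s'}\le C_2\|\phi\|_s/(s-s')$ for $\varepsilon\le s'<s\le2\varepsilon$. For large $\tau$, let $N=\lfloor\varepsilon\tau/(eC_2)\rfloor$, and shrink the radius by $\varepsilon/N$ at each application of $R$. Then
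$$
\tau^{-k}\|R^k\phi\|_\varepsilon\le e^{-k}\|\phi\|_{2\varepsilon}\qquad(k\le N).
$$
Iterating (A.3) $N$ times yields
$$
|L_\tau(\phi)|\le\big(C_0e^{-N}+2C_1e^{-\tau\sigma^2}\big)\|\phi\|_{2\varepsilon}\le C_3e^{-c\tau}\|\phi\|_{2\varepsilon},\tag{A.4}
$$
where $c>0$ and $C_3$ do not depend on $\phi$ or $\tau$.

*Step 3: Vanishing.* Let $\phi$ be a polynomial in $(\theta,x)$. By (A.4),
$$
\int_S\phi\chi\Big[1-\exp\big(-e^{\tau(\Phi+c/2)}\big)\Big]h\,d\lambda\,dx=\sum_{l\ge1}\frac{(-1)^{l-1}}{l!}e^{l\tau c/2}L_{l\tau}(\phi)\longrightarrow0
$$
as $\tau\to\infty$. The bracket converges boundedly to $\mathbf 1\{\Phi>-c/2\}$ outside a sphere in $x$, which is a null set. So the compactly supported measure $\chi\mathbf 1\{\Phi>-c/2\}h\,d\lambda\,dx$ annihilates all polynomials and is zero. This contradicts $(\theta_0,x_0)\in S$. ∎

Below, *definable* means globally subanalytic. I use the following facts (van den Dries and Miller, 1996).

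- The restriction to a compact semialgebraic set of a function analytic near that set is definable. First-order formulas in definable sets produce definable sets.
- A definable set has a finite partition into connected definable analytic submanifolds. The partition can be chosen compatible with finitely many definable subsets, and so that a given definable function is analytic on each piece.
- Taking the closure of a definable set preserves its dimension.
- A definable correspondence with nonempty values has a definable selection.

**Lemma A.2.** *Let $X_1\subset X$ be an open ball that meets both $A$ and its complement. Let $B\subset X_1\times(\mathbb R^n\setminus\{0\})$ be definable, and suppose it contains $(x,\eta)$ whenever $\eta$ is an exterior normal of $A$ at $x\in X_1$. Then some nonempty analytic hypersurface in $X_1$ has, at each of its points $x$, a normal $\eta$ with $(x,\eta)\in B$.*

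*Proof.* Work inside $X_1$, and give $\mathbb R^{2n}$ the symplectic form $\sum_ld\eta_l\wedge dx_l$. A subspace is *coisotropic* if it contains its symplectic orthogonal. Any subspace containing a Lagrangian subspace is coisotropic.

Partition $B$ into finitely many definable analytic submanifolds $B_i$ with two properties. The projection of $B_i$ on $x$ has constant rank, and the tangent spaces of $B_i$ are coisotropic everywhere or nowhere. To do so, subdivide a first partition according to these definable properties, keep the relatively open pieces, and repeat on those of lower dimension. Let $Z$ be the closure of the union of the projections of the pieces with rank below $n$. Then $\dim Z<n$.

*Case 1: $\partial A\subset Z$.* Each of the finitely many components of $X_1\setminus Z$ lies in $A$ or in its complement. Since $A$ has positive measure near each of its points, it is the closure of a union of these components. Thus $A$ is definable and has interior.

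Its boundary disconnects the ball, so it has dimension $n-1$. Near a generic point, $\partial A$ is an analytic hypersurface with one side outside $A$. The normals pointing to that side are exterior normals, as required.

*Case 2: some point of $\partial A$ lies outside $Z$.* There is then a nonempty open set of points $y\notin A$ whose nearest points in $\bar A$ lie in $X_1\setminus Z$. The function
$$
\psi(y)=\max_{a\in\bar A}\left(a\cdot y-|a|^2/2\right)
$$
is convex. Where it is differentiable, $a(y)=\nabla\psi(y)$ is the point of $\bar A$ nearest to $y$, and $y-a(y)$ is an exterior normal there. By Alexandrov's theorem (Rockafellar and Wets, 1998, Chapter 13), $a(\cdot)$ is differentiable relative to its domain at almost every $y$, with a symmetric derivative $M$.

Some $B_i$ contains $(a(y),y-a(y))$ for a set of $y$ of positive measure. At a density point of this set where $M$ exists, the tangent space of $B_i$ contains $\{(Mv,v-Mv):v\in\mathbb R^n\}$. This subspace has dimension $n$, and it is Lagrangian because $M$ is symmetric. So $B_i$ is coisotropic everywhere. Its projection has rank $n$, because $a(y)\notin Z$.

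Now apply Jacobi's construction. After permuting coordinates, $B_i$ is locally given by equations
$$
\eta_l=H_l(x,\eta_{c+1},\dots,\eta_n),\qquad l\le c,
$$
where $c$ is its codimension. The Poisson brackets of the functions $\eta_l-H_l$ vanish on $B_i$. They do not involve $\eta_1,\dots,\eta_c$, so they vanish identically. The Hamiltonian flows of these functions therefore commute and preserve $B_i$.

Fixing $x_1,\dots,x_c$ and $\eta_{c+1},\dots,\eta_n$ defines an isotropic submanifold of $B_i$ of dimension $n-c$. The flows sweep out from it an analytic Lagrangian submanifold of $B_i$. This is locally a graph over $x$, because the $l$th flow moves $x_l$ at unit speed and fixes the rest of $x_1,\dots,x_c$. A Lagrangian graph is locally the graph of a gradient $\nabla\zeta$. Thus $(x,\nabla\zeta(x))\in B$ on an open set, and a level set of $\zeta$ is the required hypersurface. ∎

**Proof of Theorem 1.** Sufficiency follows by taking $E=\Theta$.

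For necessity, let $\lambda=F+F'$, and let $\delta_K$ be the density of $(\pi-\pi')(\cdot\times\{K\})$ with respect to $\lambda$. Fix $j$ and put
$$
\Delta_j(\theta,x)=\sum_{K\ni j}\delta_K(\theta)\prod_{k\in K\setminus\{j\}}\mathbf 1\{w_k(\theta,x)>0\},\qquad h(\theta,x)=\Delta_j(\theta,x)-\Delta_j(\theta,x^0).
$$
By I1 and compactness of $\Theta$, $h=0$ for all $x$ near $x^0$. Observational equivalence gives $\int\Delta_j\,d\lambda=0$ for almost every $x$, and hence at $x^0$. This proves the equality of shares at $x^0$, and (A.1). It remains to show that $A$ is empty.

Suppose it is not. Since $x^0\notin A$ and $X$ is connected, some ball $X_1$ with closure in $X$ meets both $A$ and its complement. The set $B$ of pairs over $X_1$ that are not revealing for $j$ is definable. By Lemma A.2 and I2, some exterior normal $\eta$ of $A$, at a point $x_0$, is revealing.

Take any $(\theta_0,x_0)\in S$, and relabel $T(\theta_0,x_0)$ as $\{1,\dots,r\}$, where $r\ge0$. The gradients $\nabla_xw_1,\dots,\nabla_xw_r$ are independent, since otherwise $\theta_0$ would be marginal and violate Condition 2. Complete $y_1=w_1,\dots,y_r=w_r$ with linear functions $y_{r+1},\dots,y_n$ of $x$, so that $(\theta,y)$ are local coordinates. Define
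$$
V_i=y_i\frac{\partial}{\partial y_i}\quad(i\le r),\qquad V_i=\frac{\partial}{\partial y_i}\quad(i>r).
$$
These fields locally preserve the sign of every $w_k$, so they are admissible.

For $\theta$ near $\theta_0$, write
$$
\eta=\sum_{i=1}^na_i(\theta)\nabla_xy_i(\theta,x_0).\tag{A.5}
$$
Then $V_i\cdot\eta$ equals $a_iw_i$ for $i\le r$ and $a_i$ for $i>r$. Lemma A.1(a) gives $a_i(\theta_0)=0$ for $i>r$. So $\theta_0$ is marginal, with $t_i=a_i(\theta_0)$. By Condition 1, it is the only type with $(\theta_0,x_0)\in S$.

Suppose every $V_i(\theta,x_0)\cdot\eta$ has zero derivative at $\theta_0$ in a direction $v$. Then $t_i\nabla_\theta w_i\cdot v=0$ for $i\le r$, and $\nabla a_i\cdot v=0$ for $i>r$. Differentiating (A.5) gives
$$
\sum_{i\le r}t_i\nabla^2_{x\theta}w_i\,v=-\sum_{i\le r}(\nabla a_i\cdot v)\nabla_xw_i .
$$
Condition 3 forces $v=0$. Hence some $m$ of the fields give a nonsingular derivative, contradicting Lemma A.1(b). So $h=0$ almost everywhere, which is (2). ∎

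The proof shows that, for $\lambda$-almost every $\theta$,
$$
\Delta_j(\theta,x)=\Delta_j(\theta,x^0)\quad\text{for every }j\text{ and almost every }x.\tag{A.6}
$$

**Proof of Corollary 1.** Fix a type that satisfies (A.6).

(a) The function $\Delta_j(\theta,\cdot)$ vanishes near the point given by the hypothesis. By (A.6), it vanishes almost everywhere and at $x^0$. Summing over $j$ at $x^0$ gives $\sum_K\delta_K(\theta)=0$, so $F=F'$.

(b) For each set $L\ni j$, there is an open set of $x$ on which the alternatives ranked below $j$ are exactly $L\setminus\{j\}$. By (A.6), $\sum_{j\in K\subset L}\delta_K(\theta)$ does not depend on $L$. Induction on $|L|$ gives $\delta_L(\theta)=0$ for $|L|\ge2$. ∎

**Proof of Theorem 2.** Fix $j$. The map $(R_k)_k\mapsto(R_j-R_k)_{k\ne j}$ is linear and onto, so it suffices to perturb $w=(w_k)_{k\ne j}$ freely. Put $\bar n=n-1\ge m$. I show that a failure of I2 confines a Taylor polynomial of $w$ to a set of large codimension.

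*Step 1: The ways in which I2 can fail.* Suppose no normal of a hypersurface $\Sigma$ is revealing. Shrink $\Sigma$ and relabel coordinates whenever convenient. We may assume $\Sigma$ is a definable graph $x_n=M(z)$, with $z\in\mathbb R^{\bar n}$.

A *branch* consists of a set of indices, relabeled $\{1,\dots,r\}$, and analytic functions $\theta(z)$ and $t(z)\in\mathbb R^r$ with $t_1=1$. At $(\theta(z),z,M(z))$, the functions $w_1,\dots,w_r$ must vanish, and $\sum_kt_k\nabla_xw_k$ must be orthogonal to $\Sigma$. By definable selection and piecewise analyticity, one of the following holds on all of $\Sigma$, after shrinking.

- **(A)** There are two branches with $\theta(z)\ne\theta'(z)$.
- **(B)** There is a branch with $\sum_kt_k\nabla_xw_k=0$.
- **(C)** There is a branch with some $t_k\equiv0$.
- **(D)** There are a branch and analytic functions $v(z)\ne0$ and $u(z)\in\mathbb R^r$ such that $\nabla_\theta w_k\cdot v=0$ for all $k\le r$, and $\sum_kt_k\nabla^2_{x\theta}w_k\,v+\sum_ku_k\nabla_xw_k=0$.

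Indeed, (A) and (B) cover failures of Conditions 1 and 2, and (C) and (D) cover failures of Condition 3.

We may assume $\theta(z)$ has constant rank $\rho\le m$. Then $\theta(z)=(s(z),\gamma(s(z)))$, where $s$ is a submersion to $\mathbb R^\rho$ and $\gamma$ is analytic. Superscripts $I$ and $II$ denote the first $\rho$ and the last $m-\rho$ coordinates of a vector.

In the coordinates $z$, $\vartheta=\theta-\theta(z)$, and $y=x_n-M(z)$, expand in powers of $(\vartheta,y)$:
$$
w_k=a_k(z)+b_k(z)\cdot\vartheta+c_k(z)y+y\,e_k(z)\cdot\vartheta+\tfrac12\vartheta^\top H_k(z)\vartheta+\cdots.\tag{A.7}
$$
Write $b=\sum_{k\le r}t_kb_k$, and define $c,e,H$ in the same way. Along the branch, the derivatives of $w_k$ and $\nabla_\theta w_k$ in the $i$th direction tangent to $\Sigma$, with $\theta$ held fixed, are $\partial_ia_k-b_k\cdot\partial_i\theta$ and $\partial_ib_k-H_k\partial_i\theta$. The branch conditions therefore read
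$$
a_k=0\ \ (k\le r),\qquad b^I=-D\gamma(s)^\top b^{II}.\tag{A.8}
$$
The conditions in (D) read
$$
b_k\cdot v=0,\qquad e\cdot v+\sum_ku_kc_k=0,\qquad \partial_ib\cdot v=\Big(Hv+\sum_ku_kb_k\Big)\cdot\partial_i\theta\quad(i\le\bar n).\tag{A.9}
$$
The last equation uses $b_k\cdot v=0$ to replace $\sum_kt_k\partial_ib_k\cdot v$ by $\partial_ib\cdot v$.

*Step 2: Counting functions.* A branch introduces $\rho+r-1$ auxiliary functions of $z$, namely $s$ and $t_2,\dots,t_r$. Equations (A.8) determine $r+\rho$ coefficient functions in (A.7), namely the $a_k$ and $b_1^I$. Counting $M$ as one more auxiliary function, the two numbers are equal. In each case, the determined functions in fact outnumber the auxiliary ones by one.

In (A), the second branch shares $M$. It adds $r'+\rho'$ determined functions, in a separate expansion, and $r'+\rho'-1$ auxiliary ones. In (B), the equation $c=0$ determines $c_1$. In (C), there is one fewer auxiliary function. In (D), we may assume that $v^{II}-D\gamma\,v^I$ vanishes everywhere or nowhere.

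Suppose it vanishes everywhere. Then $v^I\ne0$. Relabel and rescale $(v,u)$ so that $v_1=1$. The pair $(v,u)$ adds $\rho-1+r$ auxiliary functions. Equations (A.9) determine $r+\rho$ more coefficients:

- The first equation determines the first coordinate of each of $b_2,\dots,b_r$.
- The second determines the first coordinate of $e_1$.
- Since $s$ is a submersion, the third determines $(Hv)^I+D\gamma^\top(Hv)^{II}$. This is a triangular system with unit diagonal in the first $\rho$ entries of the first row of the symmetric matrix $H_1$.

Suppose it vanishes nowhere. Let $\partial$ be any direction with $\partial s=0$. Then $\partial\theta=0$, so (A.9) gives $\partial b\cdot v=0$. By (A.8),
$$
\partial b^{II}\cdot(v^{II}-D\gamma\,v^I)=0 .
$$
Hence $z\mapsto(s,b^{II})$ has rank below $m$. By the constant rank theorem, after shrinking, one coordinate of $b^{II}$ is an analytic function $G$ of $s$ and the other coordinates of $b^{II}$. This determines one more coordinate of $b_1$.

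The count omits $\gamma$ and $G$. Each is a function of at most $m-1\le\bar n-1$ variables, since $\gamma$ is absent when $\rho=m$. This is where $n\ge m+1$ is used.

*Step 3: Counting Taylor coefficients.* Fix a point of $\Sigma$. Consider the Taylor polynomial of $w$ of order $N$ at the corresponding point of the branch, or the pair of such polynomials in case (A). Let $P$ be the dimension of the space of these polynomials, and let $J=\binom{N+\bar n}{\bar n}$.

These polynomials are smooth functions of the Taylor coefficients of $M$, of the branches, and of the functions in (A.7). In (A.7), the coefficient of a monomial of degree $i$ is needed to order $N-i$, which makes $P$ numbers in all.

Each determined function multiplies a monomial of degree at most two. Solving for it therefore removes $J-O(N^{\bar n-1})$ of these numbers. The available orders suffice: the only derivative of a coefficient function in Step 2 is $\partial_ib$, and it is needed only to order $N-2$. Each auxiliary function adds $J$ parameters, and $\gamma$ and $G$ add $O(N^{\bar n-1})$.

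There are finitely many cases and relabelings. So the Taylor polynomials lie in a finite union, independent of $w$, of smooth images of open subsets of spaces $\mathbb R^{P'}$ with
$$
P'\le P-J+O(N^{\bar n-1}).
$$
Since $J\sim N^{\bar n}/\bar n!$, we can fix $N$ such that $P'<P-2m-n$ in every case.

*Step 4: Perturbation.* Let $\mathcal P$ be the space of polynomial perturbations of $w$ of degree at most $N_0=2N+1$. Such polynomials can have arbitrary Taylor polynomials of order $N$ at any two distinct points.

Fix one of the parametrizations in Step 3. Consider the triples consisting of a perturbation, the base point or pair of distinct base points, and a parameter in $\mathbb R^{P'}$, at which the perturbed Taylor polynomials equal the parametrized ones. These $P$ equations have full rank in the perturbation. Their solutions form a manifold of dimension at most
$$
\dim\mathcal P+2m+n+P'-P<\dim\mathcal P.
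$$
Its projection on $\mathcal P$ is a null set. A finite union over the parametrizations and over $j$ completes the proof. ∎

**Proof of Proposition 1.** Translate $x$ so that $0\in X$, and put $\tilde x=(1,x_2,\dots,x_n,0,\dots,0)\in\mathbb R^m$. Choose distinct types $\theta^{12}$ and $\theta^{23}$ in an open ball inside $\Theta$, with midpoint $\theta^{13}$. Let
$$
U_1=0,\qquad U_2=x_1-\varepsilon(\theta-\theta^{12})\cdot\tilde x,\qquad U_3=U_2+x_1-\varepsilon(\theta-\theta^{23})\cdot\tilde x,
$$
and $U_j=(j-1)x_1$ for $j>3$. Fix $x^0$ with $x_1^0\ne0$. For small $\varepsilon>0$, I1 holds at $x^0$.

For $j<k\le3$, type $\theta^{jk}$ prefers $k$ to $j$ exactly when $x_1>0$. The coefficients of $U_k-U_j$ on $1,x_2,\dots,x_n$ form an affine function of $\theta$ of rank $n$. So three distinct types with the same property exist after any small change in the matrices, and I1 persists.

Let $\pi$ put equal mass on $(\theta^{12},\{1,2\})$ and $(\theta^{23},\{2,3\})$. Let $\pi'$ put equal mass on $(\theta^{13},\{1,3\})$ and $(\theta^{13},\{2\})$. Both split demand equally between 1 and 2 when $x_1<0$, and between 2 and 3 when $x_1>0$. Yet (2) fails for $E=\{\theta^{12}\}$.

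If $m=n=1$, a small polynomial perturbation keeps each $U_k-U_j$ increasing in $x$ and leaves a type near $\theta^{jk}$ indifferent at $x=0$. The same construction applies. ∎

**Proof of Theorem 3.** For (a), take $h$ as in the proof of Theorem 1. For (b), take two observationally equivalent models, let $f$ and $f'$ be the densities of $F$ and $F'$ with respect to $\lambda=F+F'$, and put $h=fG_j-f'G_j'$.

In both cases (A.1) holds, and $h$ depends on $x$ only through $U_1,\dots,U_D$. Also $A\ne X$. In (b), this is because $fG_j$ and $f'G_j'$ are nonnegative, so both vanish almost everywhere over the open set where $j$ has zero share.

Suppose $A$ is nonempty. It then has an exterior normal $\eta$ at some $x_0$: take the point of $A$ nearest to an outside point close to its boundary. The fields
$$
V_{ki}=\frac{\partial}{\partial z_{ki}}-M_{ki}(\theta,x_k)\frac{\partial}{\partial p_k}
$$
annihilate every $U_l$, so they are admissible. By Lemma A.1(a), each $(\theta,x_0)\in S$ satisfies $\eta_{z_k}=\eta_{p_k}M_k(\theta,x_{0k})$ for all $k$.

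As $\eta\ne0$, some $\eta_{p_k}\ne0$. By AS, $\theta$ is unique, and some $m$ of the fields $V_{ki}$ give a nonsingular derivative. This contradicts Lemma A.1(b). So $h=0$ almost everywhere, which proves (a). In (b), summing over $j$ gives $f=f'$, and the choice probabilities then agree. ∎

## Appendix B: Application: Verifying the Rank Condition

Let $\Lambda$ be the logistic distribution function. Equation (1) can be written as $U_j=-p_j-\int_0^{d_j}\Lambda(\ell+\nu y)\,dy$. For $j<k$, the willingness to pay for the lower deductible is
$$
W=\int_{d_k}^{d_j}\Lambda(\ell+\nu y)\,dy .
$$
Let $z$ collect the regressors other than $(p,\tilde p)$.

**Lemma B.1.** *Under S1, S2, or S3, the map $\theta\mapsto(W,\nabla_zW)$ is one-to-one and has a nonsingular derivative, at every $z$.*

*Proof.* First regard $W$ as a function of $(\nu,\ell)\in(0,\infty)\times\mathbb R$. It has $W_\ell>0$, and it ranges over $(0,d_j-d_k)$ as $\ell$ varies. So each level set is a curve $\ell(\nu)$, defined for all $\nu>0$. Its slope is $-\bar y$, where $\bar y\in(d_k,d_j)$ is the mean of $y$ under the density proportional to $\Lambda'(\ell+\nu y)$ on $[d_k,d_j]$.

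We have
$$
sW_s=d_j\Lambda(\ell+\nu d_j)-d_k\Lambda(\ell+\nu d_k),\qquad W_\ell=W-\int_{d_k}^{d_j}\Lambda^2\,dy .
$$
Along a level curve,
$$
\frac{d(sW_s)}{d\nu}=d_j(d_j-\bar y)\Lambda'(\ell+\nu d_j)+d_k(\bar y-d_k)\Lambda'(\ell+\nu d_k)>0,
$$
$$
\frac{dW_\ell}{d\nu}=-2\int_{d_k}^{d_j}(y-\bar y)\Lambda\Lambda'\,dy<0 .
$$
The second inequality holds because $\Lambda(\ell+\nu y)$ is strictly increasing in $y$. Hence both $(W,W_s)$ and $(W,W_\ell)$ are one-to-one functions of $(\nu,\ell)$ with nonsingular derivatives.

This proves the claim for S1. It also proves it for S2, where $W_\mu=W_\ell/(\mu(1-\mu))$. In S3, $(W,W_s)$ determines $(\nu,\ell)$, and then $W_\mu/W_\ell=\partial\ell/\partial\mu$. The level and slope of $\Omega$ at $\mu$ determine $(\alpha,\beta)$, because $\log(-\log\Omega)=\log\beta+\alpha\log(-\log\mu)$. Each of these inversions is smooth. ∎

**Proof of Theorem 4.** Assumption T2 is immediate, and I1 follows from part 3 of Assumption P. By part 2, and since $\nu>0$, utility is a strictly concave function of the deductible. Thus $T(\theta,x)$ has at most one element.

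Suppose $\theta$ is marginal at $(x,\eta)$, with $T=\{k\}$. Then $\eta$ is proportional to
$$
\nabla_xw_k=(g_k-g_j,\ \tilde g_k-\tilde g_j,\ \pm\nabla_zW),
$$
where the sign depends only on whether $k<j$. By part 1 of Assumption P, the first two coordinates of $\eta$ determine $k$ and the factor of proportionality. The other coordinates then determine $\nabla_zW$, and indifference determines $W$. By Lemma B.1, $\theta$ is unique.

Condition 2 holds because $\nabla_xw_k\neq0$. The first two coordinates of $\nabla^2_{x\theta}w_k\,v$ vanish, so this vector is a multiple of $\nabla_xw_k$ only if it is zero. Lemma B.1 then gives Condition 3. Every direction is therefore revealing, and Theorem 1 applies.

(a) Fix $j<k$ and a type that satisfies (A.6). Since $X$ is connected and contains $x^0$ and $x^1$, this type is indifferent between $j$ and $k$ at some $x$. By strict concavity, the contracts strictly between them are then better than both, and all others are worse.

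Near $x$, $w_k$ takes both signs. The jump of $\Delta_j(\theta,\cdot)$ across $\{w_k=0\}$ is the sum of $\delta_K(\theta)$ over the sets with $K\cap\{j,\dots,k\}=\{j,k\}$. By (A.6) this jump is zero, so $\pi_{jk}=\pi'_{jk}$.

Conversely, by strict concavity, a DM reaches her choice by starting at the lowest-indexed element of $K$ and moving to the next element for as long as it is better. Hence, whenever ties have probability zero,
$$
\Pr(d=j\mid x)=\Pr(d=j\mid x^0)+\sum_{i<j}\pi_{ij}\{\theta:U_j>U_i\}-\sum_{k>j}\pi_{jk}\{\theta:U_k>U_j\}.\tag{B.1}
$$

(b) Here $F=\sum_{k>1}\pi_{1k}$.

(c) Here $d\pi_{k,k+1}=\varphi_k\varphi_{k+1}\,dF$ and $d\pi_{13}=(1-\varphi_2)\varphi_3\,dF$. Hence
$$
\varphi_2=\frac{d\pi_{23}}{d(\pi_{13}+\pi_{23})},\qquad dF=\frac{d\pi_{12}}{\varphi_2}.
$$
The remaining $\varphi_k$ follow recursively from the measures $\pi_{k,k+1}$. ∎
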